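\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{RHP}[theorem]{RH Problem}
\theoremstyle{remark}
\newtheorem{reg}[theorem]{Regularity Condition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}
\newcommand{\gf}{\mathbf{g}}
\newcommand{\gt}{\widetilde{\mathbf{g}}}
\newcommand{\Fh}{\widehat{F}}
\DeclareMathOperator{\Ai}{Ai}

\title{A short proof of the hard to soft edge transition for the Muttalib-Borodin ensembles with integer parameter $\theta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorems of Wang and Xu on the biorthogonal polynomials and the correlation kernel of the Muttalib-Borodin ensemble at the hard to soft edge transition. Only one scalar Riemann-Hilbert problem is analysed, by means of Cauchy's formula and Montel's theorem. The second family of polynomials is recovered from a determinant formula. The tail of the kernel is controlled by the interlacing of zeros and Jensen's inequality, so no analysis of the soft edge regime is needed. The proof removes two hypotheses on the potential and improves the error term.
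\end{abstract}

\tableofcontents

\section{Introduction}

Fix an integer $\theta\ge2$, a number $\alpha>-1$, and a real analytic function $V$ on $[0,\infty)$ with $V(z)/\log z\to+\infty$. The Muttalib-Borodin (MB) ensemble \cite{Mut,Bor} consists of $n$ particles on $[0,\infty)$ with joint density proportional to
\begin{equation}\label{eq:MB}
\prod_{i<j}(z_i-z_j)(z_i^\theta-z_j^\theta)\prod_{i=1}^n w(z_i),\qquad w(z)=z^\alpha e^{-NV(z)} .
\end{equation}
Let $p_j,q_j$ be the monic polynomials of degree $j$ with $\int_0^\infty p_j(z)q_k(z^\theta)w(z)\,dz=\kappa_j\delta_{jk}$. The ensemble is determinantal, with kernel
\[
K_n(x,y)=w(x)\sum_{j=0}^{n-1}\frac{p_j(x)q_j(y^\theta)}{\kappa_j}.
\]

Borodin \cite{Bor} computed the hard edge limit of $K_n$ for linear $V$. Its universality was proved in \cite{KM,Mol} for integer $1/\theta$, in \cite{WZ} for integer $\theta$, and in \cite{W} for all $\theta>0$. The last two papers use the vector Riemann-Hilbert (RH) problems of Claeys and Romano \cite{CR}. The transition from a hard edge to a soft edge was treated in \cite{CK} for $\theta=1$, and by Wang and Xu \cite{WX} for integer $\theta\ge2$. To our knowledge, \cite{WX} contains the only previous proof in the latter case. It carries out four steepest descent analyses, for $p_n$ and for $q_n$ in both the transition and the soft edge regimes, and it solves a matrix model problem by Fredholm theory.

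Here we reprove the two main results of \cite{WX}, its Theorems 1.5 and 1.6, together with the solvability of the model problem on which they rest. No result of \cite{WX} or \cite{WZ} is assumed. The limits $\tau\to\pm\infty$ and the Lax pair studied in \cite{WX} are not discussed.

\subsection{Statement of main results}

Throughout, $V$ satisfies the following condition, which combines Regularity Conditions 1.1 and 1.4 of \cite{WX}.

\begin{reg}\label{reg}
The equilibrium measure $d\mu=\psi(z)dz$ has support $[0,b]$. Its density is continuous and positive on $(0,b)$, with $\psi(z)\sim d_1z^{\frac{\theta-1}{\theta+1}}$ at $0$ and $\psi(z)\sim d_2(b-z)^{1/2}$ at $b$, where $d_1,d_2>0$. The function $\int\log|(z-y)(z^\theta-y^\theta)|\,d\mu(y)-V(z)$ equals a constant $\ell$ on $[0,b]$ and is less than $\ell$ for $z>b$.
\end{reg}

Set
\begin{gather*}
\delta=\frac{\pi}{\theta+1},\qquad \lambda=\frac{\alpha+1}{\theta}-\frac12,\qquad c=\frac{b\theta}{(1+\theta)^{1+1/\theta}},\\
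\rho=\frac{\pi d_1}{\sin2\delta},\qquad A_1=c^{\frac{2\theta}{\theta+1}}\rho,\qquad \Lambda=(\rho n)^{\frac{\theta+1}{2\theta}} .
\end{gather*}
We allow $N$ to be real. The limit functions $\phi^{(\tau)},\tilde\phi^{(\tau)}$ and the constants $\ell_t$, $\Re\gt_t(0)$ below are those of \cite{WX}. They are defined in \eqref{eq:limitfns} and \eqref{eq:gdef}.

\begin{theorem}\label{thm:main}
Let $t=n/N=1-\sqrt{A_1/n}\,\tau$. As $n\to\infty$, uniformly for $\tau$ in compact subsets of $\mathbb R$ and $x,y$ in compact subsets of $\C$,
\begin{align}
p_n(x/\Lambda)&=(-1)^n\sqrt{\tfrac{\theta}{\theta+1}}\,(A_1n)^{\frac\lambda2}\,e^{NV(x/\Lambda)}e^{n(\ell_t-\Re\gt_t(0))}\big(\phi^{(\tau)}(x)+\bigO(n^{-1/8})\big),\label{eq:p}\\
q_n(y^\theta/\Lambda^\theta)&=(-1)^n\sqrt{\theta+1}\,(A_1n)^{\frac{2\alpha+1}{4}}e^{n\Re\gt_t(0)}\big(\tilde\phi^{(\tau)}(y)+\bigO(n^{-1/8})\big),\label{eq:q}\\
\kappa_n&=2\pi\theta^{-1/2}c^{\alpha+1}e^{n\ell_t}\big(1+\bigO(n^{-1/3})\big).\label{eq:kappa}
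\end{align}
\end{theorem}

\begin{theorem}\label{thm:kernel}
If $n\to\infty$ and $(N-n)/\sqrt n\to\sqrt{A_1}\,\tau$, then
\[
\lim_{n\to\infty}\frac1\Lambda K_n\Big(\frac x\Lambda,\frac y\Lambda\Big)=\frac{\theta}{2\pi}x^\alpha\int_\tau^\infty\phi^{(\sigma)}(x)\tilde\phi^{(\sigma)}(y)\,d\sigma .
\]
The integral converges absolutely. After the factor $x^\alpha$ is cancelled, the convergence is uniform for $x,y$ in compact subsets of $[0,\infty)$.
\end{theorem}

In \cite{WX} the error terms are $\bigO(n^{-1/(4\theta+2)})$, and both theorems assume that a further constant $A_2$ is nonzero. The kernel limit there also assumes that $V/t$ is one-cut regular with a soft left edge for every $t\in(0,1)$. We need neither assumption. The limit of $(N-n)/\sqrt n$ is printed with the opposite sign in \cite[Theorem 1.6]{WX}. The sign above is the one that agrees with $t=n/N$, and it is the one used in \cite[Proposition 5.1]{WX}.

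\subsection{Model Riemann-Hilbert problem and the limit functions}

An \emph{$\alpha$-pair} in the disc $|x|<r$ is a pair $(f,g)$ such that $f$ is analytic in that disc and, for every $r'<r$,
\[
g(\xi)-\int_0^{r'}\frac{f(x)x^\alpha}{\xi-x^\theta}\,dx\quad\text{extends analytically to }|\xi|<r'^{\,\theta}.
\]
The pair is \emph{entire} if $r=\infty$. Let $S_\In=\{|\arg u|<\delta\}$, let $S_\Out$ be the exterior of this sector, and put
\[
Q(u)=\frac{\theta+1}{2\theta}u^2-\tau u,\qquad x(u)=-(-u)^{1+1/\theta},\qquad e(u)=(-u)^{-\lambda}e^{-Q(u)} .
\]
To an $\alpha$-pair we attach the function
\begin{equation}\label{eq:Fmodel}
F(u)=\begin{cases} f(x(u))/e(u),& u\in S_\Out,\\[2pt] -\frac{\theta}{2\pi}u^{\theta-\alpha-\frac12}e^{Q(u)}g(-u^{\theta+1}),& u\in S_\In.\end{cases}
\end{equation}
In $S_\In\cap\C_\pm$ this says that $eF=\pm\frac{\theta}{2\pi i}x^{\theta-1-\alpha}g$. For $u\in\C_\pm$ put $u^*=e^{\mp2i\delta}u$ and
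\[
W(u)=\frac{e(u^*)}{e(u)}=e^{\pm\beta\pi i}e^{Q(u)-Q(u^*)},\qquad \beta=\frac{\theta-2(\alpha+1)}{\theta+1}.
\]
By Plemelj's formula, the boundary values on $\partial S_\In$ satisfy $F_\Out(u)=F_\In(u)+W(u)F_\In(u^*)$. Define $\Fh(u)=F(u)-W(u)F(u^*)$ in the lens $\delta<|\arg u|<3\delta/2$, and $\Fh=F$ elsewhere. Then $\Fh$ is analytic across $\partial S_\In$. The function $W$ is bounded in the lens and has Gaussian decay on the rays $\arg u=\pm3\delta/2$.

\begin{RHP}\label{rhp}
Find an entire $\alpha$-pair with $\Fh(u)=1+\bigO(u^{-1})$ as $u\to\infty$.
\end{RHP}

\begin{theorem}\label{thm:solv}
For all $\alpha>-1$ and $\tau\in\mathbb R$, RH problem \ref{rhp} has a unique solution $(f_\alpha,g_\alpha)$. The function $f_\alpha$ is continuous in $\tau$, and $f_\alpha(0)\ne0$.
\end{theorem}

With $x_1,\dots,x_\theta$ the roots of $x^\theta=y^\theta$, we define
\begin{equation}\label{eq:limitfns}
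\phi^{(\tau)}=f_\alpha,\qquad
\tilde\phi^{(\tau)}(y)=\frac{\theta^{\theta/2}}{(\theta+1)^{(\theta+1)/2}}\,
\frac{\det\big(x_k^{\,j}f_{\alpha+j}(x_k)\big)}{\det\big(x_k^{\,j}\big)}\qquad(0\le j<\theta,\ 1\le k\le\theta).
\end{equation}
Thus $\tilde\phi^{(\tau)}$ is an entire function of $y^\theta$. At $y=0$ the ratio of determinants is $\prod_jf_{\alpha+j}(0)$, so $\tilde\phi^{(\tau)}(0)\ne0$.

\begin{prop}\label{prop:same}
The matrix problem \cite[RH Problem 1.8]{WX} has a unique solution $\Phi$, and the limit functions defined there in terms of $\Phi$ and $\Phi^{-1}$ equal \eqref{eq:limitfns}.
\end{prop}

\subsection{Strategy and organization}

The proof has three ingredients.
\begin{enumerate}
\item The polynomial $p_n$ is known to exist, so there is no integral equation to solve. Cauchy's formula bounds $p_n$ in terms of its size near the origin (Section \ref{sec:RH}). Montel's theorem and a vanishing lemma then bound that size and produce the model solution (Section \ref{sec:solv}).
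\item The polynomial $q_n$ is a determinant of the polynomials $p_n$ with parameters $\alpha,\dots,\alpha+\theta-1$, so it needs no analysis of its own (Section \ref{sec:pf1}).
\item The terms of $K_n$ with $n-j\gg\sqrt n$ are estimated by positivity (Section \ref{sec:pf2}). This replaces the soft edge analysis of \cite{WX}.
\end{enumerate}
Section \ref{sec:eq} collects the facts about the equilibrium measure, and Section \ref{sec:same} proves Proposition \ref{prop:same}.

Several ideas are borrowed. The conformal map is from \cite{CR}, the passage to a scalar problem with a shift is from \cite{CW,WZ}, and the normalization \eqref{eq:E} is the global parametrix of \cite{WZ}. Lenses and Airy functions are used as in \cite{DKMVZ}. From \cite{WX} we take the model problem, the Riemann sum for the kernel, and the two products used in the vanishing lemma. A Blaschke product replaces their lemma on the zeros of $f$. A priori bounds were used in place of local parametrices by Piorkowski \cite{Pio}, and normal families were applied to universality by Lubinsky \cite{Lub}. Formula \eqref{eq:chr} is of Christoffel type, compare \cite{BDS,Del}. Bounding a Christoffel function by Jensen's inequality goes back to Szeg\H{o} \cite{Sz}.

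\paragraph{Notations}
We write $\C_\pm$ for the upper and lower half-planes and $\mathbb H_\theta=\{|\arg z|<\pi/\theta\}$. Powers take the principal branch. The positive constants $C,\epsilon$ may change from line to line, and are independent of $n$ and of $\tau$ in a compact set. We write $A\asymp B$ if $\epsilon B\le A\le CB$. Adding a constant to $V$ does not affect the theorems, so we assume $V(0)=0$.

\section{Equilibrium measure in the transition regime}\label{sec:eq}

\subsection{The conformal map and the deformation}

Let $J_a(s)=a(s+1)(1+1/s)^{1/\theta}$ and $s_b=1/\theta$. The arc
\begin{equation}\label{eq:gamma}
\gamma_1:\quad s=-1+\frac{\sin(\theta+1)\chi}{\sin\theta\chi}\,e^{i\chi},\qquad |s|=\frac{\sin\chi}{\sin\theta\chi},\qquad 0\le\chi\le\delta,
\end{equation}
joins $s_b$ to $-1$. Let $\gamma=\gamma_1\cup\overline{\gamma_1}$, oriented counterclockwise, with interior $D_\In$ and exterior $D_\Out$. By \cite[Lemma 4.1]{CR}, $J_c$ maps $\gamma_1$ bijectively onto $[0,b]$. It maps $D_\Out$ conformally onto $\C\setminus[0,b]$, preserving $\C_\pm$, and $D_\In\setminus[-1,0]$ conformally onto $\mathbb H_\theta\setminus[0,b]$, exchanging $\C_\pm$. If $J_c(s)\in\mathbb H_\theta$, we write $s^*$ for the other preimage of $J_c(s)$. On $\gamma$ we have $s^*=\bar s$.

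Let $h$ be analytic near $[0,b]$ and let $a$ be near $c$. Cauchy's integral over a contour slightly outside $\gamma$ gives a splitting
\[
h(J_a(s))=h_\In(s)+h_\Out(s),
\]
where $h_\In$ is analytic near $\overline{D_\In}$, and $h_\Out$ is analytic in $D_\Out$ and vanishes at $\infty$. By Liouville's theorem the splitting is unique among functions continuous up to $\gamma$. Write $J=J_a$. For $t$ near $1$ define
\begin{equation}\label{eq:gdef}
\begin{gathered}
\gf_t(J(s))=\log(as)+\frac{V_\Out(s)}t\quad(s\in D_\Out),\qquad \ell_t=(\theta+1)\log a-\frac{V_\In(0)}t,\\
\gt_t(J(s))=\log\frac{a^\theta}s+\frac{V_\In(s)-V_\In(0)}t\quad(s\in D_\In),\qquad H_t(s)=\frac{V_\In(s)}t-\log s .
\end{gathered}
\end{equation}
Put $\varphi_t=\gf_t+\gt_t-V/t-\ell_t$. For $s\in D_\Out$ near $\gamma$,
\begin{equation}\label{eq:phiH}
\varphi_t(J(s))=H_t(s^*)-H_t(s).
\end{equation}
We have $J'/J=\frac{1+1/\theta}{s+1}-\frac1{\theta s}$ and $\oint V(J)\,dJ/J=2\pi iV(0)=0$. Hence $V_\In(0)=(\theta+1)V_\In(-1)$, and so
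\begin{equation}\label{eq:ell}
\log a-\frac{V_\In(-1)}t=\frac{\ell_t}{\theta+1},\qquad \Re\gt_t(0)=\frac{\theta\ell_t}{\theta+1}.
\end{equation}

\begin{lemma}\label{lem:H}
There is a real analytic function $c(t)$ near $t=1$, with $c(1)=c$, such that $H_t'(s_b)=0$ when $a=c(t)$. With this choice, $H_t(s)-H_t(-1)=\sum_{k\ge1}h_k(t)(s+1)^k$ has real coefficients, and
\[
h_1(t)=t-1+\bigO((t-1)^2),\qquad h_2(1)=\frac{\theta+1}{2\theta}A_1 .
\]
\end{lemma}

\begin{proof}
First let $t=1$ and $a=c$. Consider $\int\log(J(s)-y)\,d\mu(y)-\log(cs)$ in $D_\Out$ and $\int\log(J(s)^\theta-y^\theta)\,d\mu(y)-\log(c^\theta/s)$ in $D_\In$. Both are analytic, and they vanish at $\infty$ and at $0$ respectively. By Regularity Condition \ref{reg}, their sum on $\gamma$ is $V(J(s))+\ell-(\theta+1)\log c$. By uniqueness of the splitting, $\gf_1$ and $\gt_1$ are the two logarithmic integrals of $\mu$, and $\ell_1=\ell$. In particular
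\begin{equation}\label{eq:ImH}
\Im H_1(s)=-\pi\mu([J(s),b]),\qquad s\in\gamma_1 .
\end{equation}
Near $-1$ on $\gamma_1$ we have $s+1\sim e^{i\delta}(J(s)/c)^{\theta/(\theta+1)}$. So the behaviour of $\psi$ at $0$ gives $h_1(1)=0$ and the stated $h_2(1)$. Near $s_b$ we have $|J(s)-b|\asymp|s-s_b|^2$. So \eqref{eq:phiH}, \eqref{eq:ImH} and the behaviour of $\psi$ at $b$ give $H_1'(s_b)=0$ and $\varphi_1(z)\sim-\frac{4\pi}3d_2(z-b)^{3/2}$.

Let $\mathcal D=\frac{s(s+1)}{s-s_b}\frac d{ds}$, which is $z\frac d{dz}$ for $z=J(s)$. Then
\[
a\,\partial_aV(J)=\mathcal D\,V(J)=\mathcal DH_1+\mathcal D(V_\Out+\log s).
\]
The first term is analytic near $\overline{D_\In}$. The second is analytic in $D_\Out$ and tends to $1$ at $\infty$. Hence $a\,\partial_aV_\In=\mathcal DH_1+1$ at $a=c$. Since $|\mathcal DH_1(s^*)-\mathcal DH_1(s)|=|z\varphi_1'(z)|\asymp|s-s_b|$, we have $(\mathcal DH_1)'(s_b)\neq0$. The implicit function theorem therefore solves $V_\In'(s_b)=\theta t$ for $a=c(t)$. Finally, $th_1(t)=V_\In'(-1)+t$. Its derivative at $t=1$ is $1$, because $\mathcal DH_1=\bigO((s+1)^2)$.
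\end{proof}

From now on $a=c(t)$, $b(t)=J(s_b)$, and $t$ is as in Theorem \ref{thm:main}. The objects \eqref{eq:gdef} then agree with those of \cite[Sections 2.2 and 2.3]{WX}. Indeed, the equation $\frac1{2\pi i}\oint JV'(J)\frac{ds}{s+1}=t$ used there is $V_\In'(s_b)=\theta t$ after an integration by parts. The functions $z\gf_t'$ and $z\gt_t'$ are defined there by splitting $zV'(z)/t$, and applying $\mathcal D$ to \eqref{eq:gdef} gives that splitting.

\subsection{The local coordinate and the lens}

Near $s=-1$ we use the conformal coordinate
\[
u=\sqrt{\rho n}\,c(t)^{\frac\theta{\theta+1}}(s+1)(-s)^{-\frac1{\theta+1}},\qquad\text{for which}\quad \Lambda J(s)=x(u).
\]
It sends $D_\In$, $D_\Out$ and $s^*$ to $S_\In$, $S_\Out$ and $u^*$. Let $U_R=\{s:|u|<R\}$. By Lemma \ref{lem:H},
\begin{equation}\label{eq:Hexp}
n(H_t(s)-H_t(-1))=\sum_{k\ge1}\eta_ku^k=Q(u)+\bigO\big((|u|+|u|^3)n^{-1/2}\big)
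\end{equation}
for $|u|\le\epsilon\sqrt n$. The $\eta_k$ are real, with $|\eta_1|\le C$ and $|\eta_k|\le C^kn^{1-k/2}$ for $k\ge2$.

Fix a small neighbourhood $\mathcal N$ of $\gamma$. Choose an arc in $\mathcal N\cap D_\Out\cap\C_+$ from $-1$ to $s_b$ that follows $\arg u=3\delta/2$ near $-1$ and $\arg(J_c(s)-b)=2\pi/3$ near $s_b$. Let $\Sigma$ be the union of this arc and its conjugate. The \emph{lens} is the region between $\gamma$ and $\Sigma$. Put $d(s)=|s+1||s-s_b|$.

\begin{lemma}\label{lem:sign}
If $\Sigma$ is close enough to $\gamma$, there is $R_0$ such that the following hold for large $n$.
\begin{enumerate}
\item For $s\notin U_{R_0}$, we have $\Re\varphi_t(J(s))\ge0$ in the lens, and $\Re\varphi_t(J(s))\ge\epsilon|s+1|^2|s-s_b|^3$ within distance $\epsilon d(s)$ of $\Sigma$.
\item The function $(-\varphi_t)^{2/3}$ is conformal in a fixed disc about $b(t)$, and for $z>b(t)$ we have $\varphi_t(z)\le-\epsilon\min\{(z-b(t))^{3/2},\log(2+z)\}$.
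\end{enumerate}
\end{lemma}

\begin{proof}
For $u=re^{i(\delta+\omega)}$, \eqref{eq:phiH} gives $n\Re\varphi_t=2\sum_k\eta_kr^k\sin k\delta\,\sin k\omega$. When $0\le\omega\le3\delta/4$ and $R_0\le r\le\epsilon\sqrt n$, the term $k=2$ dominates, and the sum is at least $\epsilon r^2\omega$.

Since $H_t'(s_b)=0$, near $b(t)$ the function $\varphi_t$ is $(z-b(t))^{3/2}$ times an analytic function. The latter is close to $-\frac{4\pi}3d_2$. This gives both claims near $s_b$.

On the rest of $\gamma$ we have $\Re\varphi_t=0$. The outward normal derivative is positive at $t=1$, by \eqref{eq:ImH} and $\psi>0$, and hence also for $t$ near $1$. On compact subsets of $(b,\infty)$ we use $\varphi_1<0$ and continuity in $t$. For large $z$ we use $\varphi_t(z)=(\theta+1)\log z-V(z)/t+\bigO(1)$.
\end{proof}

\section{Asymptotic analysis of the RH problem for $p_n$}\label{sec:RH}

\subsection{Transformation to a scalar problem}

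Let $G(Z)=\int_0^\infty\frac{p_n(z)w(z)}{Z-z^\theta}\,dz$. By orthogonality,
\begin{equation}\label{eq:Ginf}
Z^{n+1}G(Z)=\int_0^\infty\frac{z^{n\theta}p_n(z)w(z)}{1-z^\theta/Z}\,dz\longrightarrow\kappa_n\qquad(Z\to-\infty).
\end{equation}
With $\kappa^*=2\pi\theta^{-1/2}c(t)^{\alpha+1}e^{n\ell_t}$, define
\begin{equation}\label{eq:E}
\begin{aligned}
E(s)&=e^{n\gf_t(J(s))}\Big(1+\frac1s\Big)^{-\frac{\alpha+1}\theta}\Big(\frac{s+1}{s-s_b}\Big)^{\frac12},&& s\in D_\Out,\\
\widetilde E(s)&=\frac{c(t)^\theta}{\kappa^*s}\,e^{n\gt_t(J(s))}(1+s)^{\theta-\alpha-\frac12}(1-\theta s)^{\frac12},&& s\in D_\In,
\end{aligned}
\end{equation}
and
\[
F_n=p_n(J)/E\ \text{ in }D_\Out,\qquad F_n=\widetilde E\,G(J^\theta)\ \text{ in }D_\In .
\]
Then $F_n$ is analytic off $\gamma\cup[0,s_b]$, with $F_n(\infty)=1$ and $F_n(0)=\kappa_n/\kappa^*$. The last value is the limit from the left.

The identity $e^{n\gf_t(J)}=c(t)^ne^{NV(J)-nH_t}$ continues $E$ to $\mathcal N\cap\C_\pm$. Multiplying the two lines of \eqref{eq:E} gives
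\begin{equation}\label{eq:EE}
E\widetilde E=\pm\frac{\theta J^{\theta-1}}{2\pi i\,w(J)}\qquad\text{in }\mathcal N\cap D_\In\cap\C_\pm .
\end{equation}
By Plemelj's formula, on $\gamma$ we have $F_{n,\Out}(s)=F_{n,\In}(s)+W_n(s)F_{n,\In}(s^*)$, where $W_n(s)=E(s^*)/E(s)$. Define $\Fh_n=F_n-W_nF_n(s^*)$ in the lens and $\Fh_n=F_n$ elsewhere. Then $\Fh_n$ is analytic off $\Sigma\cup[0,s_b]$. By \eqref{eq:phiH}, $|W_n|\asymp e^{-n\Re\varphi_t(J)}$. Using \eqref{eq:E} on $(0,s_b)$, we see that the jump $h$ of $\Fh_n$ satisfies, with $z=J(s)$,
\begin{equation}\label{eq:jump}
|h(s)|\le C|F_n(s^*)|\times\begin{cases}e^{-n\Re\varphi_t(z)},& s\in\Sigma,\\ z^{\alpha+1}e^{n\varphi_t(z)},& s\in(0,s_b).\end{cases}
\end{equation}

\subsection{A maximum principle around $b$}

Let $U_b$ be the neighbourhood $\{|J_c(s)-b|<\epsilon\}$ of $s_b$, with $\epsilon$ small and fixed.

\begin{lemma}\label{lem:airy}
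We have $\sup_{U_b}|F_n|\le CM_b$, where $M_b=\sup_{\partial U_b}|F_n|$.
\end{lemma}

\begin{proof}
Let $z=J(s)$ and $\zeta=(-\frac34n\varphi_t(z))^{2/3}$. The function
\[
\Gamma(z)=c(t)^{-n}\exp\Big(\frac n2\big(H_t(s)+H_t(s^*)\big)-NV(z)\Big)
\]
is analytic in $z$, being symmetric in $s$ and $s^*$. Put $y_1=\Gamma p_n$ and $y_2=\Gamma\,\theta z^{\theta-1}G(z^\theta)/(2\pi iw)$, so that $y_{2,-}-y_{2,+}=y_1$ on the real line. By \eqref{eq:E} and \eqref{eq:EE},
\begin{equation}\label{eq:Fairy}
n^{1/6}|F_n|\asymp\big|\zeta^{\frac14}e^{\frac23\zeta^{3/2}}y_1\big|\ \text{ in }D_\Out,\qquad
n^{1/6}|F_n|\asymp\big|\zeta^{\frac14}e^{-\frac23\zeta^{3/2}}y_2\big|\ \text{ in }D_\In .
\end{equation}
Let $A=\Ai(\zeta)$, and let $B=\pm e^{\mp2\pi i/3}\Ai(e^{\mp2\pi i/3}\zeta)$ for $\zeta\in\C_\pm$. Then $B_--B_+=A$, and $AB'-A'B$ is a nonzero constant. For $k=0,1$ we have the standard bounds \cite[Chapter 9]{NIST}
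\[
\big|e^{\frac23\zeta^{3/2}}A^{(k)}\big|+\big|e^{-\frac23\zeta^{3/2}}B^{(k)}\big|\le C(1+|\zeta|)^{\frac k2-\frac14}.
\]
The functions $v_0=y_1B'-y_2A'$ and $v_1=y_1B-y_2A$ have no jump, so they are analytic. On the boundary, where $|\zeta|\asymp n^{2/3}$, they satisfy $|v_0|\le Cn^{1/6}M_b$ and $|v_1|\le Cn^{-1/6}M_b$. The same bounds then hold inside. Now $(y_1,y_2)$ is a constant multiple of $v_0(A,B)-v_1(A',B')$, and \eqref{eq:Fairy} gives the result.
\end{proof}

\subsection{The a priori estimate}

For a given $R$, let $m_n$ be the supremum of $|F_n|$ on $U_{2R}\setminus U_R$.

\begin{prop}\label{prop:apriori}
There is a fixed $R\ge R_0$ such that, for large $n$,
\begin{equation}\label{eq:apriori}
|\Fh_n(s)-1|\le C(1+m_n)\Big(\frac1{\sqrt n\,|s+1|}+n^{-1/3}\Big),\qquad s\in(D_\Out\cup\mathcal N\cup\{0\})\setminus(U_{2R}\cup U_b).
\end{equation}
\end{prop}

\begin{proof}
Let $M<\infty$ be the supremum of $|F_n|$ on $(D_\Out\cup\mathcal N)\setminus U_R$. Until $R$ is fixed, constants are independent of $R$. With $\partial U_R$ oriented clockwise, Cauchy's formula reads
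\[
\Fh_n(s)-1=\frac1{2\pi i}\oint_{\partial U_R}\frac{\Fh_n(s')}{s'-s}\,ds'+\frac1{2\pi i}\int_{(\Sigma\cup[0,s_b])\setminus U_R}\frac{h(s')}{s'-s}\,ds' .
\]
There is no extra term from $s_b$, where $\Fh_n$ is bounded. There is none from $0$ either, because by \eqref{eq:Ginf} the function $F_n$ is there an analytic multiple of the Cauchy transform of an integrable density.

Let $s$ be as in \eqref{eq:apriori}. The first integral is at most $CRm_n/(\sqrt n|s+1|)$. In $\mathcal N$ the jump $h$ is analytic near its contour and obeys the same estimates there. So if $s$ is close to the contour, we may indent the contour to keep $|s'-s|\ge\epsilon d(s')$. We then apply \eqref{eq:jump} and Lemma \ref{lem:sign} to three parts of the contour.
\begin{itemize}
\item Near $-1$ we have $|h|\le CMe^{-\epsilon n|s'+1|^2}$ and $|s'-s|\ge\epsilon|s+1|$. This part contributes at most $CMe^{-\epsilon R^2}/(\sqrt n|s+1|)$.
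\item Near $s_b$ we have $|h|\le CMe^{-\epsilon n|s'-s_b|^3}$ and $|s'-s|\ge\epsilon$. This part contributes at most $CMn^{-1/3}$.
\item The rest contributes at most $CMe^{-\epsilon n}$. This includes the case $s=0$, since $1/s'\asymp J(s')^\theta$ on $(0,s_b)$.
\end{itemize}
Thus
\begin{equation}\label{eq:pre}
|\Fh_n(s)-1|\le C\,\frac{Rm_n+e^{-\epsilon R^2}M}{\sqrt n\,|s+1|}+CMn^{-1/3}.
\end{equation}
Since $W_n$ is bounded in the lens, \eqref{eq:pre} bounds $F_n$ outside $U_{2R}\cup U_b$. Lemma \ref{lem:airy} extends the bound to $U_b$. Hence
\[
M\le C(1+m_n)+C(e^{-\epsilon R^2}+n^{-1/3})M .
\]
Fix $R$ large. For large $n$ we get $M\le C(1+m_n)$, and \eqref{eq:pre} becomes \eqref{eq:apriori}.
\end{proof}

\subsection{The local problem around $0$}

Let $C_n^{(\alpha)}=(-1)^n\sqrt{\theta/(\theta+1)}\,(A_1n)^{\lambda/2}e^{n\ell_t/(\theta+1)}$, and define
\begin{equation}\label{eq:fn}
f^{[n]}(x)=\frac{e^{-NV(x/\Lambda)}p_n(x/\Lambda)}{C_n^{(\alpha)}},\qquad g^{[n]}(\xi)=\frac{\Lambda^{\alpha+1-\theta}G(\xi/\Lambda^\theta)}{C_n^{(\alpha)}} .
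\end{equation}
This is an $\alpha$-pair in $|x|<\epsilon\Lambda$, with no approximation involved. Let $F^{[n]}$ be its function \eqref{eq:Fmodel}. By \eqref{eq:EE}, $C_n^{(\alpha)}e^{NV(J)}e(u)F^{[n]}(u)=E(s)F_n(s)$ on both sides of $\gamma$. Hence the same identity holds with hats. By \eqref{eq:ell}, \eqref{eq:Hexp} and \eqref{eq:E},
\begin{equation}\label{eq:match}
\frac{F^{[n]}(u)}{F_n(s)}=\frac{\Fh^{[n]}(u)}{\Fh_n(s)}=\frac{E(s)}{C_n^{(\alpha)}e^{NV(J)}e(u)}=1+\bigO(|u|^3n^{-1/2}),\qquad 1\le|u|\le n^{1/8}.
\end{equation}

\section{Solvability of RH problem \ref{rhp} via a vanishing lemma}\label{sec:solv}

For $\xi\notin[0,\infty)$, let $u_0\in S_\In$ and $u_1,\dots,u_\theta\in S_\Out$ be the roots of $u^{\theta+1}=-\xi$. The numbers $x_k=x(u_k)$, $1\le k\le\theta$, are the roots of $x^\theta=\xi$. Since $\theta\ge2$, we have $\sum_{k=0}^\theta Q(u_k)=0$. So the product of the moduli of the $\theta+1$ factors that multiply $g(\xi),f(x_1),\dots,f(x_\theta)$ in \eqref{eq:Fmodel} is
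\begin{equation}\label{eq:prod}
\frac\theta{2\pi}|u_0|^{\theta-\alpha-\frac12+\theta\lambda}=\frac\theta{2\pi}|\xi|^{1/2}.
\end{equation}

\begin{lemma}[vanishing lemma]\label{lem:van}
An entire $\alpha$-pair with $\Fh(u)=\bigO(u^{-1})$ at infinity is zero.
\end{lemma}

\begin{proof}
We also have $F(u)=\bigO(u^{-1})$. The hypothesis is preserved by $(f,g)\mapsto(\overline{f(\bar x)},\overline{g(\bar\xi)})$, so we may assume that $f$ is real on $\mathbb R$. Suppose $f\not\equiv0$. The entire function $\check f(\xi)=\prod_kf(x_k)$ satisfies $g\check f=\bigO(\xi^{-3/2})$, by \eqref{eq:prod}.

Take a large $r$ with $\check f(r)\ne0$. Let $B$ be the finite Blaschke product of the disc $|\xi|<r$ whose zeros, with multiplicity, are those of $\check f(\xi)/f(\xi^{1/\theta})$ on $(0,r)$. We take $B$ real on $(-r,r)$. Then $\check f/B$ is analytic in the closed disc, and $f(x)\check f(x^\theta)/B(x^\theta)$ has constant sign on $(0,r^{1/\theta})$. Since $|B|\le1$, with equality on the circle,
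\[
\int_0^{r^{1/\theta}}|f(x)\check f(x^\theta)|\,x^\alpha dx\le\bigg|\int_0^{r^{1/\theta}}\frac{f(x)\check f(x^\theta)}{B(x^\theta)}x^\alpha dx\bigg|=\bigg|\frac1{2\pi i}\oint_{|\xi|=r}\frac{g\check f}{B}\,d\xi\bigg|\le Cr^{-1/2}.
\]
Letting $r\to\infty$ gives a contradiction. So $f\equiv0$, and $g$ is entire.

By \eqref{eq:Fmodel}, $|g(\xi)|\le C|u_0|^Ce^{-\Re Q(u_0)}$ for large $\xi$. For $\xi\in\C_-$, the arguments of $u_0(\xi)$ and $u_0(-\xi)$ are $\omega$ and $\omega-\delta$ for some $\omega\in(0,\delta)$, and
\[
\cos2\omega+\cos2(\omega-\delta)=2\cos\delta\cos(2\omega-\delta)\ge2\cos^2\delta>0 .
\]
Therefore the even entire function $g(\xi)g(-\xi)$ tends to $0$ at infinity, and $g\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:solv}]
Uniqueness follows from Lemma \ref{lem:van}. For existence we use any potential satisfying Regularity Condition \ref{reg}, for instance the given $V$ or the quadratic example of \cite[Section 4.5.2]{CR}.

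Take a sequence $n\to\infty$ with parameters $\tau_n\to\tau$, and divide the pairs \eqref{eq:fn} by $1+m_n$. By \eqref{eq:apriori} and \eqref{eq:match}, the resulting pairs are bounded on each fixed circle $|u|=r>2R$. The maximum principle and Montel's theorem apply to their first components, and then to the analytic differences in the definition of an $\alpha$-pair. So a subsequence converges to an entire $\alpha$-pair, and the functions \eqref{eq:Fmodel} converge uniformly on annuli, boundary values included. We may assume that $1/(1+m_n)\to m\in[0,1]$. The limit satisfies
\[
|\Fh(u)-m|\le C/|u|\quad(|u|>2R),\qquad \sup_{R\le|u|\le2R}|F(u)|=1-m .
\]
By Lemma \ref{lem:van}, $m\neq0$. Dividing the limit by $m$ gives a solution of RH problem \ref{rhp}.

The sequence was arbitrary, so we have proved more. Uniformly for $\tau$ in compact sets,
\begin{equation}\label{eq:bounded}
m_n\le C,\qquad |\Fh(u)-1|\le C/|u|\ \text{ for the solution and }|u|>2R,
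\end{equation}
and $f^{[n]}\to f_\alpha$ locally uniformly. In particular $f_\alpha$ is continuous in $\tau$.

If $f_\alpha(0)=0$, then $(f_\alpha/x,g_\alpha)$ is a nonzero entire $(\alpha+1)$-pair whose function \eqref{eq:Fmodel} is $F(u)/u=\bigO(u^{-1})$. This contradicts Lemma \ref{lem:van}.
\end{proof}

The same change of parameter gives further solutions. For $0\le j\le\theta$, the pair $(x^jf_{\alpha+j},g_{\alpha+j})$ is an entire $\alpha$-pair, and its function $F_j$ satisfies
\begin{equation}\label{eq:Fj}
\Fh_j(u)=u^j\big(1+\bigO(u^{-1})\big).
\end{equation}

\begin{lemma}\label{lem:max}
Fix $r>0$ and let $L$ be large. If $(f,g)$ is an $\alpha$-pair in a neighbourhood of $|x|\le L^{1+1/\theta}$ and $|F|\le\eta$ on $|u|=L$, then $|f(x)|\le C\eta$ for $|x|\le r$. The constant $C$ does not depend on $L$.
\end{lemma}

\begin{proof}
Write $f(x)=\sum_{i<\theta}x^if_{(i)}(x^\theta)$, and attach to the pair the vector $(g,f_{(0)},\dots,f_{(\theta-1)})$. The function $g(\xi)-\sum_if_{(i)}(\xi)\int_0^{r'}\frac{x^{i+\alpha}dx}{\xi-x^\theta}$ is analytic for $|\xi|<r'^{\,\theta}$. Hence the determinant $\Delta(\xi)$ of the vectors of any $\theta+1$ pairs is analytic. By \eqref{eq:prod} and $|\det(x_k^i)|=\theta^{\theta/2}|\xi|^{(\theta-1)/2}$, the determinant of the values of their functions \eqref{eq:Fmodel} at $u_0,\dots,u_\theta$ has modulus $\mathrm{const}\cdot|\xi|^{\theta/2}|\Delta(\xi)|$.

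Take the pairs in \eqref{eq:Fj}. Then $\det(F_j(u_k))=\bigO(\xi^{\theta/2})$, so $\Delta$ is constant. As $\xi\to-\infty$ no $u_k$ lies in the lens, and $\det(F_j(u_k))\sim\det(u_k^j)$. So $|\Delta|$ is a nonzero constant independent of $\tau$.

By Cramer's rule, $f(x)=\sum_{j=0}^\theta v_j(x^\theta)\,x^jf_{\alpha+j}(x)$, where the $v_j$ are analytic and $|v_j|\le C\eta L^{-j}$ on $|\xi|=L^{\theta+1}$. The same bound holds inside the circle, and the lemma follows.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:kernel}}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:pf1}

\paragraph{Proof of \eqref{eq:kappa}}
Use \eqref{eq:apriori} at $s=0$, together with \eqref{eq:bounded} and $c(t)=c+\bigO(n^{-1/2})$.

\paragraph{Proof of \eqref{eq:p}}
Let $L=n^{1/8}$. By \eqref{eq:apriori}, \eqref{eq:match} and \eqref{eq:bounded}, both $\Fh^{[n]}$ and $\Fh_0$ equal $1+\bigO(n^{-1/8})$ on $|u|=L$. Hence $F^{[n]}-F_0=\bigO(n^{-1/8})$ there. Lemma \ref{lem:max}, applied to the difference of the two pairs, gives $f^{[n]}=f_\alpha+\bigO(n^{-1/8})$ on compact sets. By \eqref{eq:ell} and \eqref{eq:fn}, this is \eqref{eq:p}.

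\paragraph{Proof of \eqref{eq:q}}
Let $p_n^{(\alpha+j)}$ denote $p_n$ with $\alpha$ replaced by $\alpha+j$. The monic polynomial $P_j(z)=z^jp_n^{(\alpha+j)}(z)$ has degree $n+j$ and is orthogonal to $1,z^\theta,\dots,z^{(n-1)\theta}$ for the weight $w$. We claim that if $\zeta_1,\dots,\zeta_\theta$ are the roots of $\zeta^\theta=Z$, then
\begin{equation}\label{eq:chr}
q_n(Z)=(-1)^{n(\theta-1)}\,\frac{\det(P_j(\zeta_k))}{\det(\zeta_k^{\,j})}\qquad(0\le j<\theta).
\end{equation}
Heine's formula says that $q_n(Z)$ is the average of $\prod_i(Z-z_i^\theta)=(-1)^{n(\theta-1)}\prod_{i,k}(\zeta_k-z_i)$ over \eqref{eq:MB}. Write the Vandermonde determinant of $z_1,\dots,z_n,\zeta_1,\dots,\zeta_\theta$ in the basis $p_0,\dots,p_{n-1},P_0,\dots,P_{\theta-1}$, and integrate it against $\det(q_{i-1}(z_l^\theta))\prod_lw(z_l)$. Andr\'eief's identity gives a block triangular determinant, equal to $n!\,\kappa_0\cdots\kappa_{n-1}\det(P_j(\zeta_k))$. This proves \eqref{eq:chr}.

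Now take $\zeta_k=x_k/\Lambda$ with $x_k^\theta=y^\theta$, and insert \eqref{eq:p} for $\alpha,\dots,\alpha+\theta-1$. The powers of $\Lambda$ cancel. Summing over the roots gives $N\sum_kV(x_k/\Lambda)=\bigO(n\Lambda^{-\theta})=\bigO(n^{-1/2})$. By \eqref{eq:ell},
\[
\prod_{j=0}^{\theta-1}C_n^{(\alpha+j)}=(-1)^{n\theta}\Big(\frac\theta{\theta+1}\Big)^{\theta/2}(A_1n)^{\frac{2\alpha+1}4}e^{n\Re\gt_t(0)} .
\]
This gives \eqref{eq:q} on each circle $|y|=r>0$, and then inside by the maximum principle. \qed

\subsection{Proof of Theorem \ref{thm:kernel}}\label{sec:pf2}

The theorem follows from Theorem \ref{thm:main} and the next estimate.

\begin{prop}\label{prop:tail}
Fix $r>0$ and let $N-n=\bigO(\sqrt n)$. For large $n$, all $m\le n$ and all $|x|,|\xi|\le r$,
\[
\Lambda^{-\alpha-1}\sum_{j<m}\frac{\big|e^{-NV(x/\Lambda)}p_j(x/\Lambda)\,q_j(\xi/\Lambda^\theta)\big|}{\kappa_j}\le C\exp\Big(-\frac{n-m}{2\sqrt n}\Big).
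\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:kernel} assuming Proposition \ref{prop:tail}]
Fix $M>0$. For $n-M\sqrt n\le j<n$, apply Theorem \ref{thm:main} with $j$ in place of $n$ and the same $N$. The parameter is $\tau_j=(1-j/N)\sqrt{j/A_1}=\tau+(n-j)/\sqrt{A_1n}+o(1)$, and $j/n\to1$. Multiplying the three formulas gives, uniformly in $j$,
\[
\Lambda^{-\alpha-1}e^{-NV(x/\Lambda)}\frac{p_j(x/\Lambda)q_j(y^\theta/\Lambda^\theta)}{\kappa_j}=\frac\theta{2\pi\sqrt{A_1n}}\Big(\phi^{(\tau_j)}(x)\tilde\phi^{(\tau_j)}(y)+o(1)\Big).
\]
These terms form a Riemann sum for $\frac\theta{2\pi}\int_\tau^{\tau+M/\sqrt{A_1}}\phi^{(\sigma)}(x)\tilde\phi^{(\sigma)}(y)\,d\sigma$. By Proposition \ref{prop:tail}, the absolute values of the remaining terms add up to at most $Ce^{-M/2}$. Riemann sums over longer intervals show that the same bound holds for the tail of $\int|\phi^{(\sigma)}\tilde\phi^{(\sigma)}|\,d\sigma$. Let $M\to\infty$.
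\end{proof}

We prove Proposition \ref{prop:tail} in three steps. Put
\[
k_m(z)=\sum_{j<m}\frac{p_j(z)q_j(0)}{\kappa_j},\qquad a_j=\Lambda^{-\alpha-1}\frac{p_j(0)q_j(0)}{\kappa_j},\qquad T_m=\sum_{j<m}a_j .
\]

\subsubsection{Zeros of the polynomials}

A nonzero real polynomial orthogonal to $z^{i\theta}$ for $j$ consecutive integers $i\ge0$ changes sign at least $j$ times on $(0,\infty)$. Otherwise, we could test it against a power of $z^\theta$ times $\prod(z^\theta-z_l^\theta)$, taken over its sign changes $z_l$, and get a nonzero integral. Hence $p_j$ has $j$ simple positive zeros. Testing $p_j$ against this product also shows that $\kappa_j>0$.

Every nontrivial real combination of $p_{j+1}$ and $p_j$ changes sign at least $j$ times, so its zeros are simple. The Wronskian of $p_{j+1}$ and $p_j$ therefore has no real zero, and their zeros interlace. In particular the $l$-th smallest zero of $p_j$ decreases as $j$ increases. The same holds for $q_j$, and so $a_j>0$.

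By biorthogonality, $\int_0^\infty k_m(z)P(z^\theta)w(z)\,dz=P(0)$ when $\deg P<m$. Thus $k_m$ and $p_m$ are both orthogonal to $z^\theta,\dots,z^{(m-1)\theta}$. By the same argument, $k_m$ has $m-1$ positive zeros, which interlace those of $p_m$. Call them $X_l/\Lambda$, and choose $P$ with zeros $(X_l/\Lambda)^\theta$. We obtain
\begin{equation}\label{eq:T}
\frac1{T_m}=\int_0^\infty\prod_{l=1}^{m-1}\Big(1-\frac x{X_l}\Big)\Big(1-\frac{x^\theta}{X_l^\theta}\Big)e^{-NV(x/\Lambda)}x^\alpha\,dx .
\end{equation}
The integrand is nonnegative.

\subsubsection{Reduction to the origin}

We show that the sum in Proposition \ref{prop:tail} is at most $CT_m^{1/2}$.

Let $X_{jl}/\Lambda$ be the zeros of $p_j$, and put $\sigma_j=-NV'(0)/\Lambda-\sum_lX_{jl}^{-1}$. By interlacing, $\sigma_j$ decreases in $j$. Since $n\Lambda^{-2}\to0$, we have, uniformly on compact sets,
\[
\pi_j(x):=e^{-NV(x/\Lambda)}\frac{p_j(x/\Lambda)}{p_j(0)}=e^{\sigma_jx+o(1)}\prod_l\Big(1-\frac x{X_{jl}}\Big)e^{x/X_{jl}} .
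\]
Recall that $\phi^{(\tau)}(0)\tilde\phi^{(\tau)}(0)\ne0$. So Theorem \ref{thm:main} bounds the first two derivatives of $\log\pi_n$ at $0$, and the first derivative of $\log q_n(\xi/\Lambda^\theta)$. By interlacing, for all $j,m\le n$,
\[
\sigma_j\ge-C,\qquad \sum_lX_{jl}^{-2}\le C,\qquad \sum_lX_l^{-2}\le C,
\]
and the reciprocals of the zeros of $q_j(\xi/\Lambda^\theta)$ have sum at most $C$. Since $|(1-z)e^z|\le e^{|z|^2/2}$, it follows that
\begin{equation}\label{eq:pij}
|\pi_j(x)|\le Ce^{r\sigma_j},\qquad |q_j(\xi/\Lambda^\theta)|\le C|q_j(0)|\qquad(|x|,|\xi|\le r).
\end{equation}

On compact sets the integrand of \eqref{eq:T} equals $e^{\bar\sigma x+o(1)}\Pi(x)x^\alpha$, where
\[
\bar\sigma=-\frac{NV'(0)}\Lambda-\sum_l\frac1{X_l},\qquad \Pi(x)=\prod_l\Big(1-\frac x{X_l}\Big)e^{x/X_l}\Big(1-\frac{x^\theta}{X_l^\theta}\Big).
\]
Differentiating the definition of $k_m$ at $0$ gives $\bar\sigma=\sum_{j<m}a_j\sigma_j/T_m\ge\sigma_{m-1}$. The entire functions $\Pi$ are locally uniformly bounded, because $\theta\ge2$, and $\Pi(0)=1$. By Montel's theorem, $\int_{2r}^{2r+1}\Pi(x)x^\alpha dx\ge\epsilon$. Hence \eqref{eq:T} gives $T_me^{2r\sigma_{m-1}}\le C$ for every $m\le n$. With \eqref{eq:pij}, the sum in Proposition \ref{prop:tail} is at most
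\[
C\sum_{j<m}a_je^{r\sigma_j}\le C\sum_{j<m}\frac{T_{j+1}-T_j}{\sqrt{T_{j+1}}}\le CT_m^{1/2}.
\]

\subsubsection{The estimate at the origin}

It remains to show that $T_m\le Ce^{-(n-m)/\sqrt n}$. Let $\varepsilon=n^{-1/2}$ and $\eta=-\frac{\theta+1}\theta\log(1-\varepsilon)$, so that $\varepsilon\le\eta\le C\varepsilon$.

\begin{lemma}\label{lem:nu}
There is a probability measure $\nu$ on $(0,b)$, with density $\nu'(x)$ in the variable $x=\Lambda z$, such that
\begin{enumerate}
\item $\int\log\big[(1-z/y)(1-z^\theta/y^\theta)\big]\,d\nu(z)\ge-\eta$ for every $y>0$;
\item $\int V\,d\nu=-\eta+\bigO(n^{-1})$;
\item $\int\log(x^\alpha/\nu'(x))\,d\nu\ge-C$.
\end{enumerate}
\end{lemma}

Jensen's inequality for $\nu$, applied to \eqref{eq:T}, then gives
\[
\log\frac1{T_m}\ge-(m-1)\eta+N\eta-C\ge\frac{n-m}{\sqrt n}-C .
\]
So the lemma completes the proof of Proposition \ref{prop:tail}.

\begin{proof}[Proof of Lemma \ref{lem:nu}]
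Here $t=1$ and $J=J_c$. Let $s_1=-1+\varepsilon$, and on $\gamma_1$ let $\vartheta=\arg\frac{s-s_1}{s+1}$. From \eqref{eq:gamma},
\[
\cot\vartheta=(\varepsilon^{-1}-1)\cot\chi+\varepsilon^{-1}\cot\theta\chi,\qquad \sin\vartheta=\frac{\varepsilon\sin\chi}{|s-s_1|},
\]
and therefore
\begin{equation}\label{eq:dtheta}
\frac{d\vartheta}{d\chi}=\frac{\varepsilon(1-\varepsilon+\theta|s|^2)}{|s-s_1|^2}>0 .
\end{equation}
Thus $\vartheta$ increases from $0$ to $\pi-\delta$. Let $\nu$ be the image of $d\vartheta/(\pi-\delta)$ under $J$. If $h$ is analytic near $[0,b]$ and $h(0)=0$, then folding $\gamma$ onto $\gamma_1$ gives
\begin{equation}\label{eq:nuh}
\frac\theta{\theta+1}\int h\,d\nu=\frac1{2\pi i}\oint_\gamma h(J(s))\Big(\frac1{s-s_1}-\frac1{s+1}\Big)ds=h_\In(s_1)-h_\In(-1).
\end{equation}
For $h=V$ the right side is $\log(1-\varepsilon)+\bigO(\varepsilon^2)$, because $H_1'(-1)=0$. This proves part 2.

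Let $y\in\mathbb H_\theta\setminus[0,b]$ have preimages $s'\in D_\Out$ and $s''\in D_\In$. Up to additive constants, $h_\In$ equals $\log(s'-s)$ for $h=\log(1-z/y)$. It equals $\log\frac{s(1-J(s)^\theta/y^\theta)}{s-s''}$ for $h=\log(1-z^\theta/y^\theta)$. Taking real parts in \eqref{eq:nuh}, we find
\[
\frac\theta{\theta+1}\int\log\Big|\Big(1-\frac zy\Big)\Big(1-\frac{z^\theta}{y^\theta}\Big)\Big|\,d\nu
=\log(1-\varepsilon)+\log\Big|1-\frac{J(s_1)^\theta}{y^\theta}\Big|+\log\bigg|\frac{1-\varepsilon/(1+s')}{1-\varepsilon/(1+s'')}\bigg| .
\]
By continuity this holds for all $y>0$. The second term on the right is positive, since $J(s_1)^\theta<0$. The third is zero for $y\le b$, where $s''=\overline{s'}$. It is positive for $y>b$, where $s'>s''>0$. This proves part 1.

For part 3, put $v=(\delta-\chi)/\varepsilon$. On $\gamma_1$ we have $|s+1|\asymp\varepsilon v$, $|s-s_1|\asymp\varepsilon(1+v)$, $|s-s_b|\asymp\chi$ and $|ds/d\chi|\asymp1$. By \eqref{eq:dtheta} and the formula for $J$,
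\[
d\nu\asymp(1+v)^{-2}dv,\qquad x\asymp v^{1+1/\theta},\qquad |dx/dv|\asymp v^{1/\theta}\chi .
\]
Hence $|\log(x^\alpha/\nu'(x))|\le C(1+|\log v|+|\log\chi|)$, and the $\nu$-integral of the right side is bounded uniformly in $n$.
\end{proof}

\section{Proof of Proposition \ref{prop:same}}\label{sec:same}

Order the roots so that $u_k=e^{(2k-1)i\delta}\xi^{1/(\theta+1)}$ for $\xi\in\C_+$, and use the same formulas with $u_0$ and $u_1$ exchanged for $\xi\in\C_-$. The problem in \cite{WX} asks for a $(\theta+1)\times(\theta+1)$ matrix $\Phi(\xi)$ satisfying three conditions, which read as follows in our notation.

The jump conditions say that each row has the form $(\Fh(u_k)e^{-Q(u_k)})_{k=0}^\theta$, where $\Fh$ comes from functions $f,g$ through \eqref{eq:Fmodel}, $f$ is analytic off $0$, and $g$ has the jump of an $\alpha$-pair. The rays $\arg\xi=\pm\pi/2$ correspond to $\arg u=\pm3\delta/2$.

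The condition at the origin says that $(f,g)$ is a combination, with coefficients analytic in $\xi$, of $(0,1)$ and the pairs $(x^i,\mathrm{const}\cdot\xi^{(\alpha+1+i)/\theta-1})$, $0\le i<\theta$. A factor $\log\xi$ is included when the exponent is an integer. So the first two conditions together say that the rows come from entire $\alpha$-pairs.

The condition at infinity is
\begin{equation}\label{eq:Phiinf}
\Phi(\xi)=(I+\bigO(\xi^{-1}))\,\big(u_k^{\,j}e^{-Q(u_k)}\big)_{j,k=0}^\theta .
\end{equation}
It forces $\Fh=u^j+\bigO(u^{-1})$ in row $j$, so uniqueness follows from Lemma \ref{lem:van}.

For existence, take the functions \eqref{eq:Fj}. Their jumps have Gaussian decay, so by Cauchy's formula they have full asymptotic expansions in powers of $1/u$. Subtracting multiples of $\Fh_0,\dots,\Fh_{j-1}$ from $\Fh_j$, we obtain the form
\[
u^j+\sum_{l=1}^{\theta+1}b_{jl}u^{-l}+\bigO(u^{-\theta-2}).
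\]
Since $u^{-l}=-\xi^{-1}u^{\theta+1-l}$, this gives \eqref{eq:Phiinf}. These row operations change neither the first row of the matrix nor the last column of its inverse.

The definitions of the limit functions in \cite{WX} undo the lens, that is, they use the matrix $\mathcal M=(F_j(u_k)e^{-Q(u_k)})$. The first limit function is the component $f$ of row $0$, which is $f_\alpha$. The second is $u_0^{\theta-\alpha-1/2}(\mathcal M^{-1})_{0,\theta}$ at $\xi=y^\theta$. By Cramer's rule and the constancy of $\Delta$ in the proof of Lemma \ref{lem:max}, it is a constant multiple of $\tilde\phi^{(\tau)}$.

To find the constant, let $\xi\to-\infty$. Inverting the Vandermonde matrix $(u_k^j)$ shows that the second function is asymptotic to
\[
(\theta+1)^{-1}u_0^{-\alpha-1/2}e^{Q(u_0)} .
\]
By \eqref{eq:limitfns} and \eqref{eq:Fj}, $|\tilde\phi^{(\tau)}|$ has the same asymptotics, because for $0\le j<\theta$ and $1\le k\le\theta$
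\[
|\det(u_k^{\,j})|=(\theta+1)^{\frac{\theta-1}2}u_0^{\frac{\theta(\theta-1)}2},\qquad |\det(x_k^{\,j})|=\theta^{\frac\theta2}u_0^{\frac{\theta^2-1}2}.
\]
Finally, $\tilde\phi^{(\tau)}\ge0$ for $\xi<0$, by \eqref{eq:q} and the positivity of the zeros of $q_n$. So the constant is $1$. \qed

\end{document}
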